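\documentclass{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\G}{\mathbf G}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Connectedness of the H{\o}nsen--Koll\'ar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
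\keywords{Husks, Cohen--Macaulay curves, Hartshorne's connectedness theorem}

\begin{document}

\begin{abstract}
H{\o}nsen and Koll\'ar constructed proper moduli spaces of finite maps $X\to\PP^r$ that are generically closed embeddings, where $X$ is equidimensional and has no embedded points. We prove that these spaces are connected whenever they are non-empty, for every Hilbert polynomial and in every characteristic, and we determine when they are non-empty. In particular, H{\o}nsen's compactification of the space of locally Cohen--Macaulay curves is connected. We prove the same results for Koll\'ar's spaces of quotient husks of $O_{\PP^r}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the few general facts about the global geometry of the Hilbert scheme of $\PP^r$ is Hartshorne's theorem that it is connected \cite{Har66}. The deformations in the proof pass through schemes with embedded points and components of lower dimension, even if the schemes being connected are smooth. It is natural to ask whether connectedness survives when these degenerations are forbidden. For curves in $\PP^3$, this is the question of the connectedness of the Hilbert scheme $H_{d,g}$ of locally Cohen--Macaulay curves, surveyed in \cite{Har01}.

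The space $H_{d,g}$ is usually not proper, but it has a modular compactification in which embedded points never appear. H{\o}nsen \cite{Hon} constructed it by keeping the curves Cohen--Macaulay and allowing the map to projective space to fail to be an embedding at finitely many points; see also \cite{Hei}. Koll\'ar \cite{Kol08,Kol11} extended the construction to all dimensions. In this paper, we prove the analogue of Hartshorne's theorem for these spaces.

To state the results, fix integers $1\le m<r$ and a polynomial $P$ of degree $m$. A \emph{quotient husk} of $O_{\PP^r}$ is a map $O_{\PP^r}\to F$, where $F$ is a pure coherent sheaf and the map is surjective at the generic points of the support of $F$. Those with Hilbert polynomial $P$ form a proper algebraic space $\QH_P$. It has a closed subspace $\AH_P$ over which $F$ is an algebra. Equivalently, $\AH_P$ parametrizes finite maps $\phi\colon X\to\PP^r$ such that
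\begin{enumerate}
\item all the associated points of $X$ have dimension $m$;
\item $\phi$ is a closed embedding away from a subset of $\PP^r$ of dimension less than $m$;
\item $\chi(X,\phi^*O(t))=P(t)$.
\end{enumerate}
For $m=1$, this is H{\o}nsen's space of Cohen--Macaulay curves.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:A}
Over an algebraically closed field of any characteristic, any two points of $\AH_P$ are joined by a chain of rational curves in $\AH_P$. The same holds for $\QH_P$. In particular, each of these spaces is connected if it is non-empty.
\end{thmintro}

We join every point to one explicit point, which plays the role of the lexicographic point of the Hilbert scheme. This also gives the analogue of Macaulay's description of the possible Hilbert polynomials.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:B}
The space $\QH_P$ is non-empty if and only if
\begin{equation}\label{eq:P}
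P(t)=\sum_{i=0}^{d-2}\binom{t-i+m}{m}+\binom{t+e-d+1+m}{m}-Q(t+e-d+1),
\end{equation}
where $d\ge1$ and $e\ge0$ are integers, $Q$ is the Hilbert polynomial of a possibly empty subscheme of $\PP^m$ of codimension at least two, and $Q=0$ if $e=0$. The space $\AH_P$ is non-empty if and only if, in addition, $d\ge2$ or $e=0$.
\end{thmintro}

By Theorem~\ref{thm:A}, two subschemes of $\PP^r$ with pure structure sheaves and the same Hilbert polynomial can be deformed into each other without acquiring embedded points or components of lower dimension. After a re-embedding of large degree, the deformation takes place in the Hilbert scheme (Corollary~\ref{cor:reembed}). We stress that the intermediate schemes need not be embedded in the original $\PP^r$. Thus the theorem makes no assertion about the connectedness of $H_{d,g}$ itself.

To our knowledge, the connectedness of $\AH_P$ was known only in special cases, even for $m=1$. Heinrich, Skjelnes and Stevens \cite{HSS} describe the space for the Hilbert polynomials of plane curves and of twisted cubics. Concerning the open subspace $H_{d,g}$, Nollet and Schlesinger prove connectedness for $d\le4$ \cite{Nol,NS}, and Hartshorne, Lella and Schlesinger prove that all the smooth irreducible curves lie in one connected component \cite{HLS}. Other compactifications by maps behave in different ways. The spaces of stable maps to $\PP^r$ are connected \cite{KP}. The spaces of branchvarieties of Alexeev and Knutson, in which the source is reduced and the finite map is arbitrary, are usually disconnected \cite{AK}.

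Let us indicate the method. Hartshorne degenerates a subscheme to a monomial one, and then deforms the latter to a union of linear spaces by what is now called a distraction. The first step works for $\AH_P$, but the second does not. For example, if $P(t)=dt+1-g$ with $g<1-d$, then no point of $\AH_P$ has a reduced source. We instead view a monomial point as a finite cover of $\PP^m$, obtained from a multiple linear space by allowing some nilpotent functions to have poles along a hyperplane. As in the theory of crimps of finite covers \cite[\S7]{Deo}, we vary the cover among the subalgebras of one fixed algebra. The main new step (Lemma~\ref{lem:transfer} and Proposition~\ref{prop:corner}) moves all the poles to a single element of the socle. After that, a partial distraction is compatible with the multiplication, and it makes the cover generically curvilinear. We can then project to a hypersurface. A second application of the main step reduces the problem to one about ideals on $\PP^m$, which is solved by a theorem of Pardue \cite{Par}.

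Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:standard}, we construct the distinguished point and state the main theorem. Section~\ref{sec:proof} contains the proof, the core of which is in \S\ref{sec:corner}. Section~\ref{sec:examples} gives consequences and an example.

\subsection*{Conventions}
The letter $k$ denotes an algebraically closed field. Unless stated otherwise, moduli spaces are taken over $k$ and their points are $k$-points. A coherent sheaf is \emph{pure} if all its associated points have the same dimension. We set $c=r-m$ and
\[
A=k[z_0,\dots,z_m]\subset S=A[x_1,\dots,x_c],\qquad \PP^r=\operatorname{Proj}S,
\]
with all variables of degree one. For $\mu\in\N^c$, we write $x^\mu=\prod x_i^{\mu_i}$ and $|\mu|=\sum\mu_i$. We order $\N^c$ componentwise and denote its standard basis by $\mathbf e_1,\dots,\mathbf e_c$. The sheaf associated to a graded module $M$ is denoted by $\widetilde M$.

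\section{Preliminaries}\label{sec:prelim}

\subsection{Husks}
We only consider quotient husks of $O_{\PP^r}$, and call them husks for short.

\begin{definition}
A \emph{family of husks} with Hilbert polynomial $P$ over a scheme $T$ is a map $s\colon O_{\PP^r_T}\to F$, where
\begin{enumerate}
\item $F$ is coherent and flat over $T$, and its fibers are pure with Hilbert polynomial $P$;
\item on every fiber, the support of the cokernel of $s$ has dimension less than $m$.
\end{enumerate}
It is a family of \emph{algebra husks} if $F$ is a sheaf of commutative $O_{\PP^r_T}$-algebras with structure map $s$.
\end{definition}

\begin{theorem}[{\cite[Theorem~10]{Kol08}, \cite[Lemma~6, Remark~10]{Kol11}}]\label{thm:kollar}
Families of husks with Hilbert polynomial $P$ have a fine moduli space $\QH_P$, which is an algebraic space proper over $\Z$. A family of husks admits at most one algebra structure, and algebra husks are represented by a closed subspace $\AH_P\subset\QH_P$.
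\end{theorem}

We treat the two spaces together. From now on, $\HH$ denotes either $\QH_P$ or $\AH_P$.

\subsection{Chains of rational curves}
Let $\sim$ be the equivalence relation on $\HH(k)$ generated by the relation of lying in the image of one morphism $\PP^1\to\HH$. If $p\sim q$, we say that $p$ and $q$ are \emph{joined}. Since $\HH$ is proper, every morphism from an open subset of $\PP^1$ to $\HH$ extends to $\PP^1$. The group $\GL_{r+1}(k)$ is generated by copies of $\G_a$ and $\G_m$, so every point is joined to all its translates.

\begin{lemma}\label{lem:borel}
Let $B\subset\GL_{r+1}$ be a connected solvable subgroup. Every point of $\HH$ is joined to a point fixed by $B$.
\end{lemma}
\begin{proof}
This is a standard proof of Borel's fixed point theorem. Let $B'\subset B$ be a connected normal subgroup of codimension one. By induction, we may start with a point fixed by $B'$. Its orbit map factors through $B/B'$, which is $\G_a$ or $\G_m$, and extends to $\PP^1\to\HH$. The extension is $B$-equivariant because $\HH$ is separated. The image of $\infty$ is fixed by $B$.
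\end{proof}

Our other rational curves come from graded modules.

\begin{lemma}\label{lem:family}
Let $\mathcal M$ be a graded $S[\lambda]$-module, where $\deg\lambda=0$, with a distinguished element $1$ of degree zero. Suppose that $\mathcal M$ is finitely generated over $A[\lambda]$ and flat over $k[\lambda]$, with fiberwise Hilbert polynomial $P$. Suppose also that every fiber is torsion-free over $A$, and that its quotient by the $S$-submodule generated by $1$ is torsion over $A$ (with scalars extended to the residue field). Then $\mathcal M$ defines a morphism $\Aff^1\to\QH_P$. If $\mathcal M$ is a graded $S[\lambda]$-algebra with unit $1$, this morphism factors through $\AH_P$.
\end{lemma}
\begin{proof}
If $\mathfrak p$ is an associated prime of a fiber, then $S/\mathfrak p$ is a finite torsion-free $A$-module, so it has dimension $m+1$. Hence the associated sheaf is pure of dimension $m$. A finite torsion $A$-module has dimension at most $m$, which gives the condition on the cokernel.
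\end{proof}

\subsection{Lexicographic ideals}
Order the monomials of $A$ lexicographically, with $z_0>\dots>z_m$. A homogeneous ideal is \emph{lexicographic} if each graded piece is spanned by an initial segment of monomials. By Macaulay's theorem, for every homogeneous ideal $J\subset A$ there is a unique lexicographic ideal $J^{\rm lex}$ with the same Hilbert function. We need the following result in characteristic zero only.

\begin{theorem}[Pardue \cite{Par}]\label{thm:pardue}
There is a sequence of homogeneous ideals $J=J_0,J_1,\dots,J_s=J^{\rm lex}$ in which any two consecutive terms are fibers of a homogeneous ideal $\mathcal J\subset A[\lambda]$ with $A[\lambda]/\mathcal J$ flat over $k[\lambda]$.
\end{theorem}

In large degrees, $J^{\rm lex}$ depends only on the Hilbert polynomial $Q$ of $A/J$. We denote its saturation by $L_Q$. Neither the set of possible $Q$ nor the set of monomials in $L_Q$ depends on $k$. If $Q=0$ or $\deg Q\le m-2$, then $Q(t)$ is eventually smaller than the number of monomials of degree $t$ in $z_1,\dots,z_m$. In this case, $z_0\in L_Q$.

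\section{The Standard Husk}\label{sec:standard}

We say that $P$ is \emph{standard of type $(d,e,Q)$} if it has the form \eqref{eq:P}, with $d$, $e$ and $Q$ subject to the conditions in the first sentence of Theorem~\ref{thm:B}. The type is unique. Indeed, the coefficient of $t^m$ determines $d$, the coefficient of $t^{m-1}$ then determines $e$, and the remainder determines $Q$.

Set $R_d=S/(x_1^d,x_2,\dots,x_c)$. For a homogeneous ideal $J\subset A$ and a non-zero $f\in J$ of degree $e$, define
\begin{equation}\label{eq:MJf}
M(J,f)=A\oplus Ax_1\oplus\dots\oplus Ax_1^{d-2}\oplus J\cdot\frac{x_1^{d-1}}{f}\ \subset\ R_d[f^{-1}].
\end{equation}
For $d=1$, only the last summand is present. This is a graded $S$-module containing $R_d$. It is finite and torsion-free over $A$, and $M(J,f)/R_d$ is killed by $f$. Hence it defines a husk. Its Hilbert polynomial is given by \eqref{eq:P}, where $Q$ is the Hilbert polynomial of $A/J$. If $d\ge2$, then $x_1^{d-1}$ has square zero, so $M(J,f)$ is a ring. If $e=0$, then $M(J,f)=R_d$ is a ring as well.

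\begin{definition}
Let $P$ be standard of type $(d,e,Q)$. The \emph{standard husk} with Hilbert polynomial $P$ is the one defined by $M(L_Q,z_0^e)$.
\end{definition}

Note that $z_0^e$ does lie in $L_Q$: we have $z_0\in L_Q$, and $L_Q=A$ if $e=0$.

\begin{theorem}[Main]\label{thm:main}
Let $1\le m<r$ and let $P$ be a polynomial of degree $m$.
\begin{enumerate}
\item $\QH_P$ is non-empty if and only if $P$ is standard. $\AH_P$ is non-empty if and only if $P$ is standard of type $(d,e,Q)$ with $d\ge2$ or $e=0$.
\item In either space, every point is joined to the standard husk.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=1$, the standard husk is $O\oplus O(-1)\oplus\dots\oplus O(2-d)\oplus O(e-d+1)$ as a sheaf on $\PP^1$. When $d\ge2$, it is the structure sheaf of a curve mapping to the planar $d$-fold line, isomorphically away from one point.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

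We first degenerate to a monomial husk. We then prove the theorem in characteristic zero, in \S\ref{sec:corner}--\S\ref{sec:end}, and deduce the general case by specialization.

\subsection{That every husk is joined to a monomial husk}\label{sec:monomial}

A \emph{staircase} is a finite non-empty set $\Lambda\subset\N^c$ such that $\mu\in\Lambda$ and $\mu'\le\mu$ imply $\mu'\in\Lambda$. Its maximal elements are its \emph{corners}. Given $\Lambda$, set $d=\#\Lambda$ and
\[
R=S/(x^\mu:\mu\notin\Lambda)=\bigoplus_{\mu\in\Lambda}Ax^\mu,\qquad R'=R[z_0^{-1}].
\]
If $\nu$ is a corner, then $x_ix^\nu=0$ in $R$ for all $i$. The ring $R'$ has a $k$-basis of \emph{monomials} $z_0^{b_0}\cdots z_m^{b_m}x^\mu$, with $b_0\in\Z$, $b_1,\dots,b_m\in\N$ and $\mu\in\Lambda$. We call $\mu$ the \emph{index} of the monomial, and say that the monomial is \emph{polar} if $b_0<0$.

\begin{definition}
A \emph{lattice} is a finitely generated graded $S$-module $M$ with $R\subset M\subset R'$. It is \emph{monomial} if it is spanned by monomials. It is \emph{admissible} if it has Hilbert polynomial $P$ and, in the case $\HH=\AH_P$, is a subring of $R'$.
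\end{definition}

An admissible lattice $M$ defines a point $O_{\PP^r}\to\widetilde M$ of $\HH$, which we also denote by $M$. Every lattice lies in $z_0^{-N}R$ for some $N$. The latter is free over $A$ and $m\ge1$, so it equals the module of twisted global sections of its sheaf. Therefore the \emph{saturation} $\bigoplus_tH^0(\widetilde M(t))$ is again a lattice. It consists of the elements of $z_0^{-N}R$ that are multiplied into $M$ by a power of $(z_0,\dots,z_m)$. Saturation does not change the husk, and it preserves the properties of being monomial and of being admissible.

\begin{proposition}\label{prop:monomial}
Every point of $\HH$ is joined to a saturated admissible monomial lattice, for some staircase.
\end{proposition}
\begin{proof}
List the variables as $x_1,\dots,x_c,z_0,\dots,z_m$. Let $B$ be the group of invertible substitutions that send each variable to a combination of itself and the earlier ones. The closed $B$-invariant subsets of $\PP^r$ are the linear spaces defined by the initial segments of the list. By Lemma~\ref{lem:borel}, we may start with a husk $s\colon O_{\PP^r}\to F$ fixed by $B$. The support of $F$ is then $\{x_1=\dots=x_c=0\}$, and the cokernel of $s$ is supported in $\{z_0=0\}$.

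Let $\mathfrak a\subset S$ be the saturated ideal of $\ker s$. It is invariant under the diagonal torus, hence monomial. Since $F$ is pure, $\mathfrak a$ is primary to $(x_1,\dots,x_c)$, so its minimal monomial generators do not involve the $z_i$. Thus $S/\mathfrak a$ is the ring $R$ of a staircase.

By purity, $M=\bigoplus_tH^0(F(t))$ injects into $M[z_0^{-1}]=R'$. Its image contains $R$ and lies in $z_0^{-N}R$ for some $N$, so it is a saturated lattice. It is a subring if $F$ is an algebra. Finally, this subspace of $R'$ depends only on the isomorphism class of the husk. It is therefore invariant under the diagonal torus, hence monomial.
\end{proof}

\subsection{That a deformation of a monomial lattice raises its weight}\label{sec:weight}

Fix a staircase $\Lambda$. A \emph{weight} $\ell$ assigns an integer to each variable of $S$. It gives a second grading of $R'$. For a lattice $M$, let $M^-$ and $M^+$ be the spans of the lowest and of the highest weight parts of the non-zero elements of $M$.

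We recall the usual Gr\"obner degeneration. Let $\tau$ be the automorphism of $R'[\lambda^{\pm1}]$ that multiplies an element of $R'$ of weight $j$ by $\lambda^j$, and set
\[
\mathcal M=\tau\left(M[\lambda^{\pm1}]\right)\cap R'[\lambda].
\]
This is an $S[\lambda]$-module between $R[\lambda]$ and $z_0^{-N}R[\lambda]$, and it is a subring if $M$ is. In each degree it is a direct summand of $z_0^{-N}R[\lambda]$ over $k[\lambda]$. Its fibers at $1$ and $0$ are $M$ and $M^-$. The same construction for $-\ell$ gives $M^+$. Thus $M^\pm$ are lattices with the same Hilbert function as $M$. If $M$ is admissible, then so are $M^\pm$, and Lemma~\ref{lem:family} gives $M^-\sim M\sim M^+$.

Since $\HH$ is of finite type, we can fix an integer $n$ such that $F(n)$ is globally generated and $h^0(F(n))=P(n)$ for every husk $F$ in $\HH$. For a lattice $M$ that is graded by $\ell$, define $w_\ell(M)$ to be the sum of the weights of a homogeneous basis of the degree $n$ part $M_n$. If $\ell(z_i)=0$ for all $i$, then $w_\ell$ is bounded on saturated admissible monomial lattices, because $\dim M_n=P(n)$ and $\Lambda$ is finite.

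\begin{lemma}\label{lem:raise}
Let $M$ be a saturated admissible monomial lattice. Suppose that there is an admissible lattice $K\ne M$ with $K^-=M$. Then $M$ is joined to a saturated admissible monomial lattice $M'$ with $w_\ell(M')>w_\ell(M)$. Moreover, $M'$ is obtained from $K$ by Gr\"obner degenerations followed by saturation.
\end{lemma}
\begin{proof}
We first show that $K_n\ne M_n$. Otherwise $\widetilde M\subset\widetilde K$, since $M_n$ generates $\widetilde M(n)$. The two sheaves have the same Hilbert polynomial, so they are equal. As $M$ is saturated, we get $K\subset M$. The Hilbert functions agree, so $K=M$, a contradiction.

For an integer $j$, let $\pi_j$ be the projection of $R'_n$ onto its part of weight at least $j$. We have
\[
\dim\pi_j(K^-_n)=\dim\left(K_n\cap\pi_j(R'_n)\right)\le\dim\pi_j(K_n)=\dim\pi_j(K_n^+).
\]
If equality held for all $j$, then $K_n$ would be stable under every $\pi_j$, so that $K_n=K_n^-=M_n$. Hence some inequality is strict. Summing the differences over $j$ gives $w_\ell(K^+)>w_\ell(M)$.

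Now degenerate $K^+$ successively with respect to the $r+1$ weights that count the exponent of one variable. The result is an admissible monomial lattice. These degenerations preserve the dimension of each piece of given degree and $\ell$-weight. Let $M'$ be the saturation of the result. Saturation does not change the degree $n$ part, which already has dimension $P(n)$. Hence $w_\ell(M')=w_\ell(K^+)$.
\end{proof}

\subsection{That the poles can be moved to one corner}\label{sec:corner}

Let $M$ be a monomial lattice. Call $\mu\in\Lambda$ a \emph{polar index} of $M$ if $M$ contains a polar monomial of index $\mu$. For such a $\mu$, let $U_\mu$ be the set of monomials of $M$ of index $\mu$ in which the exponent of $z_0$ is the least possible. For $\nu\in\Lambda$, an integer $j\ge0$, and a monomial $z^bx^\mu\in U_\mu$, set
\[
\theta_j(z^bx^\mu)=z^b\,z_0^{|\mu|-|\nu|}\left(\frac{z_1}{z_0}\right)^jx^\nu.
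\]
This is a monomial of $R'$ of the same degree and of index $\nu$.

\begin{lemma}\label{lem:transfer}
Let $M$ be an admissible monomial lattice. Let $\mu$ be minimal among its polar indices, and let $\nu\ne\mu$ be a corner. Suppose that $\theta_0(U_\mu)\subset M$. Then there is an admissible lattice $K\neq M$, contained in $M+A[z_0^{-1}]x^\nu$, with the following property: $K^-=M$ for every weight $\ell$ that vanishes on the $z_i$ and satisfies $\ell(x^\nu)>\ell(x^\mu)$.
\end{lemma}
\begin{proof}
Write $U=U_\mu$. The orders of the poles in $M$ are bounded, so there is a least $j\ge1$ with $\theta_j(U)\not\subset M$. Write $\theta=\theta_j$. By the minimality of $j$,
\begin{equation}\label{eq:z0}
z_0\,\theta(u)=z_1\,\theta_{j-1}(u)\in M\qquad\text{for all }u\in U.
\end{equation}
Let $M^\circ$ be the span of the monomials of $M$ that are not in $U$. It contains $R$. Define
\[
K=M^\circ\oplus\langle\,u+\theta(u):u\in U\,\rangle .
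\]
The displayed generators are linearly independent modulo $M^\circ$, as one sees from the coefficients of the monomials in $U$. So $K$ is a graded vector space with the same Hilbert function as $M$, and its poles are bounded. By the choice of $j$, we have $K\ne M$. For $\ell$ as in the statement, the lowest weight part of $u+\theta(u)$ is $u$. Hence $K^-\supset M$, and equality holds by dimension. It remains to check that $K$ is closed under multiplication.

\smallskip\noindent\textbf{Step 1: $M^\circ$ is an $S$-module.}
Let $v$ be a monomial of $M$, and suppose that its product with a variable lies in $U$. The variable is not $z_0$, because the exponent of $z_0$ in $U$ is the least possible. It is not an $x_i$, because then $\mu-\mathbf e_i$ would be a polar index. So it is one of $z_1,\dots,z_m$, and then $v\in U$. Hence $M^\circ$ is stable under all the variables.

\smallskip\noindent\textbf{Step 2: $K$ is an $S$-module.}
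Let $u\in U$. For $i\ge1$, we have $z_iu\in U$ and
\[
z_i(u+\theta(u))=z_iu+\theta(z_iu)\in K.
\]
Next, $z_0u\in M^\circ$. By \eqref{eq:z0}, the monomial $z_0\theta(u)$ lies in $M$, and in fact in $M^\circ$ since its index is not $\mu$. Finally, $x_i\theta(u)=0$ because $\nu$ is a corner, and $x_iu\in M^\circ$. Thus $K$ is a lattice.

\smallskip\noindent\textbf{Step 3: If $M$ is a ring, so is $K$.}
In this case $0$ is not a polar index, since the powers of a polar monomial of index $0$ have unbounded poles. So $\mu\ne0$. It follows that $\Lambda\neq\{0\}$, and hence $\nu\ne0$. We can therefore write
\[
M=A\oplus\mathfrak n_M,\qquad K=A\oplus\mathfrak n_K,
\]
where $\mathfrak n_M$ and $\mathfrak n_K$ are the intersections with the ideal $(x_1,\dots,x_c)R'$. By Step~2, it suffices to show that $\mathfrak n_K^2\subset K$. Each $\theta(u)$ annihilates this ideal, so $\mathfrak n_K^2=\mathfrak n_M^2\subset M$. Suppose that a product of two monomials of $\mathfrak n_M$ has index $\mu$. Both factors have index strictly smaller than $\mu$, so neither is polar. Thus the product is not in $U$. We conclude that $\mathfrak n_M^2\subset M^\circ\subset K$.
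\end{proof}

\begin{proposition}\label{prop:corner}
Assume that $k$ has characteristic zero. Every admissible monomial lattice is joined to an admissible monomial lattice, for the same staircase, of the form
\[
R+Ix^\nu,
\]
where $\nu$ is a corner and $I$ is a finitely generated graded $A$-module with $A\subset I\subset A[z_0^{-1}]$.
\end{proposition}
\begin{proof}
If $d=1$, there is nothing to prove. Assume that $d\ge2$.

\smallskip\noindent\textbf{Step 1: Moving the poles to the corners.}
Take $\ell(x_i)=1$ and $\ell(z_i)=0$. Among the saturated admissible monomial lattices joined to the given one, choose $M$ with $w_\ell(M)$ maximal. By Lemma~\ref{lem:raise}, there is no admissible $K\ne M$ with $K^-=M$.

Fix $i$, and consider the substitution $\gamma\colon z_0\mapsto z_0+x_i$. It is an automorphism of the ring $R$. Since $x_i$ is nilpotent, it extends to $R'$. The lattice $\gamma(M)$ is admissible. As $\gamma$ changes each monomial by terms of higher weight, we have $\gamma(M)^-=M$. Hence $\gamma(M)=M$. If $u\in M$ is a monomial in which $z_0$ has exponent $b_0<0$, then
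\[
\gamma(u)=u+b_0\,u\,\frac{x_i}{z_0}+\text{terms of higher weight}.
\]
Since $M$ is monomial and $b_0\ne0$ in $k$, we get
\begin{equation}\label{eq:stable}
u\,\frac{x_i}{z_0}\in M\qquad\text{for every polar monomial $u\in M$ and every $i$.}
\end{equation}

Let $\mu$ be a minimal polar index, and suppose that it is not a corner. Choose a corner $\nu>\mu$. Repeated use of \eqref{eq:stable} gives $\theta_0(U_\mu)\subset M$. Lemma~\ref{lem:transfer} now produces an admissible $K\ne M$ with $K^-=M$, a contradiction. So every minimal polar index is a corner, and hence every polar index is a corner. In other words, $M$ is contained in
\[
R^\sharp=R+\sum_{\mu\text{ a corner}}A[z_0^{-1}]\,x^\mu .
\]

\smallskip\noindent\textbf{Step 2: Moving the poles to one corner.}
The sum over the corners in $R^\sharp$ is killed by every $x_i$, and it has square zero because $d\ge2$. So every finitely generated graded $A$-module between $R$ and $R^\sharp$ is a lattice and a ring. The class of such lattices is preserved by Gr\"obner degenerations, since $R^\sharp$ is spanned by monomials. It is preserved by saturation, since $R^\sharp\cap z_0^{-N}R$ is free over $A$.

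Now take $\ell(x_i)=d^{\,i-1}-d^{\,c}$ and $\ell(z_i)=0$. The entries of an element of $\Lambda$ are less than $d$. Hence the weights $\ell(x^\mu)$ for $\mu\in\Lambda$ are distinct, and $\ell(x^\nu)>\ell(x^\mu)$ implies $|\nu|\le|\mu|$. Let $\nu$ be the corner of greatest weight. Among the saturated admissible monomial lattices that lie in $R^\sharp$ and are joined to the given one, choose $M$ with $w_\ell(M)$ maximal. By Lemma~\ref{lem:raise}, there is no admissible $K\subset R^\sharp$ with $K\ne M$ and $K^-=M$.

Suppose that $M$ has a polar index $\mu\ne\nu$. It is a corner, so $\ell(x^\nu)>\ell(x^\mu)$ and $|\mu|\ge|\nu|$. It is also a minimal polar index, since distinct corners are incomparable. Let $\gamma$ be the $A[z_0^{-1}]$-linear automorphism of $R'$ given by
\[
x^\mu\mapsto x^\mu+z_0^{|\mu|-|\nu|}x^\nu,\qquad x^{\mu'}\mapsto x^{\mu'}\quad\text{for }\mu'\ne\mu.
\]
It preserves degrees, $R$ and $R^\sharp$. Thus $\gamma(M)$ is an admissible lattice in $R^\sharp$, and $\gamma(M)^-=M$. Hence $\gamma(M)=M$, which gives $\theta_0(U_\mu)\subset M$. Lemma~\ref{lem:transfer} again yields a contradiction. Therefore $\nu$ is the only possible polar index of $M$.
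\end{proof}

\subsection{That every husk is joined to a husk on $\PP^{m+1}$}\label{sec:project}

We identify $\PP^{m+1}$ with the subspace $\{x_2=\dots=x_c=0\}$ of $\PP^r$. A husk on $\PP^{m+1}$ gives a husk on $\PP^r$ by push-forward, compatibly with families and with algebra structures.

\begin{proposition}\label{prop:project}
Assume that $k$ has characteristic zero. Every point of $\HH$ is joined to the push-forward of a husk on $\PP^{m+1}$.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:monomial} and~\ref{prop:corner}, we may start with $M=R+Ix^\nu$. If $d=1$, then $M$ is killed by all the $x_i$ and we are done. Otherwise $\nu\ne0$. After permuting the $x_i$, we may assume that $\nu_1>0$.

\smallskip\noindent\textbf{Step 1: A partial distraction.}
We apply the construction of \cite{Har66} to the variables $x_2,\dots,x_c$ only. For $\mu\in\N^c$, set
\[
p_\mu=x_1^{\mu_1}\prod_{i=2}^c\ \prod_{j=0}^{\mu_i-1}(x_i-j\lambda z_0).
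\]
These polynomials form a basis of $S[\lambda]$ over $A[\lambda]$. They satisfy
\begin{equation}\label{eq:distraction}
x_1p_\mu=p_{\mu+\mathbf e_1},\qquad x_ip_\mu=p_{\mu+\mathbf e_i}+\mu_i\lambda z_0\,p_\mu\quad\text{for }i\ge2.
\end{equation}
Hence the $A[\lambda]$-span of the $p_\mu$ with $\mu\notin\Lambda$ is an ideal. The quotient ring $\mathcal R$ is free over $A[\lambda]$ on the $p_\mu$ with $\mu\in\Lambda$. Since $\nu$ is a corner, \eqref{eq:distraction} shows that in $\mathcal R$ we have
\[
x_1p_\nu=0,\qquad x_ip_\nu=\nu_i\lambda z_0\,p_\nu\quad\text{for }i\ge2.
\]
As $x_1$ divides $p_\nu$, we also have $p_\nu^2=0$. Therefore
\[
\mathcal M=I[\lambda]\,p_\nu\oplus\bigoplus_{\mu\in\Lambda\setminus\{\nu\}}A[\lambda]\,p_\mu
\]
is a subring of $\mathcal R[z_0^{-1}]$ containing $\mathcal R$. It satisfies the hypotheses of Lemma~\ref{lem:family}, and its fiber at $\lambda=0$ is $M$. So $M$ is joined to the fiber $M^{(1)}$ at $\lambda=1$.

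\smallskip\noindent\textbf{Step 2: A primitive element.}
Set $\xi_i=x_i/z_0$. At $\lambda=1$, each $p_\mu/z_0^{|\mu|}$ is a polynomial in the $\xi_i$ with coefficients in $k$. Thus
\[
M^{(1)}[z_0^{-1}]=A[z_0^{-1}]\otimes_kC,
\]
where $C$ is a quotient of $k[\xi_1,\dots,\xi_c]$ of dimension $d$. Since $d\mathbf e_i\notin\Lambda$, the algebra $C$ satisfies
\[
\xi_1^d=0,\qquad \xi_i(\xi_i-1)\cdots(\xi_i-d+1)=0\quad\text{for }i\ge2.
\]
The latter polynomial has distinct roots. So $\xi_2,\dots,\xi_c$ are constants in each local factor of $C$. Each factor is generated by the nilpotent element $\xi_1$, and distinct factors have distinct tuples of constants. Choose $a_2,\dots,a_c\in k$ such that $\sum_{i\ge2}a_i\xi_i$ takes distinct values on distinct factors. By the Chinese remainder theorem, $\xi_1+\sum_{i\ge2}a_i\xi_i$ generates $C$.

\smallskip\noindent\textbf{Step 3: Projecting.}
Make the $A[\lambda]$-algebra $M^{(1)}[\lambda]$ into an $S[\lambda]$-algebra by
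\[
x_1\mapsto x_1+(1-\lambda)\sum_{i\ge2}a_ix_i,\qquad x_i\mapsto\lambda x_i\quad\text{for }i\ge2.
\]
On every fiber, the structure map becomes surjective after inverting $z_0$. This is clear where $\lambda\ne0$, and it holds at $\lambda=0$ by Step~2. So Lemma~\ref{lem:family} applies. The fiber at $\lambda=1$ is $M^{(1)}$, and the fiber at $\lambda=0$ is killed by $x_2,\dots,x_c$.
\end{proof}

\subsection{That every husk is joined to the standard husk}\label{sec:end}

\begin{proposition}\label{prop:char0}
Assume that $k$ has characteristic zero and that $\HH$ is non-empty. Then $P$ is standard, and every point of $\HH$ is joined to the standard husk. If $\HH=\AH_P$, then the type $(d,e,Q)$ of $P$ satisfies $d\ge2$ or $e=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:project}, we may assume that $c=1$. A staircase is then $\{0,\dots,d-1\}$, and its only corner is $d-1$. By Propositions~\ref{prop:monomial} and~\ref{prop:corner}, the given point is joined to an admissible monomial lattice $R_d+Ix_1^{d-1}$.

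Let $e\ge0$ be the least integer such that $J=z_0^eI$ lies in $A$. Our lattice is $M(J,z_0^e)$. If $e=0$, then $J=A$. If $e>0$, then $J$ contains both $z_0^e$ and a monomial prime to $z_0$, so it defines a subscheme of $\PP^m$ of codimension at least two. Hence $P$ is standard of type $(d,e,Q)$, where $Q$ is the Hilbert polynomial of $A/J$. If $e=0$, the lattice is the standard husk. If $\HH=\AH_P$ and $d=1$, then $I$ is a subring of $A[z_0^{-1}]$ that is finite over $A$, so $e=0$.

It remains to treat the case $e>0$, with $d\ge2$ if $\HH=\AH_P$. Let $\mathcal J\subset A[\lambda]$ be one of the families in Theorem~\ref{thm:pardue}, applied to $J$. Its degree $e$ part is a free $k[\lambda]$-module of positive rank. So any non-zero form of degree $e$ in one fiber of $\mathcal J$ extends to an element $f\in\mathcal J_e$ that is non-zero in every fiber. Formula \eqref{eq:MJf} over $k[\lambda]$ defines a module $M(\mathcal J,f)$, which is a ring if $d\ge2$. As an $A[\lambda]$-module, it is the direct sum of a free module and a shift of $\mathcal J$. It is therefore flat over $k[\lambda]$, with fibers $M(\mathcal J_\lambda,f_\lambda)$, and Lemma~\ref{lem:family} applies.

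Following the sequence in Theorem~\ref{thm:pardue}, we get $M(J,z_0^e)\sim M(J^{\rm lex},f)$ for some non-zero $f\in J^{\rm lex}$ of degree $e$. Since $J^{\rm lex}$ is lexicographic, it also contains $z_0^e$. Either $f$ is proportional to $z_0^e$, or we apply the same construction to the constant ideal $J^{\rm lex}[\lambda]$ and the form $\lambda f+(1-\lambda)z_0^e$. In both cases,
\[
M(J^{\rm lex},f)\sim M(J^{\rm lex},z_0^e).
\]
The last module agrees with $M(L_Q,z_0^e)$ in large degrees, so it defines the standard husk.
\end{proof}

\subsection{That the same holds in positive characteristic}

\begin{proposition}\label{prop:charp}
Proposition~\ref{prop:char0} holds without the assumption on the characteristic.
\end{proposition}
\begin{proof}
Let $k$ have positive characteristic. Proposition~\ref{prop:monomial} is valid over $k$, so we may start with an admissible monomial lattice $M$. Being a lattice, being a ring, and having Hilbert polynomial $P$ are conditions on the set of monomials of $M$ alone. The $\Z$-span of these monomials therefore defines a section $\sigma$ of $\HH$ over $\Z$. By Proposition~\ref{prop:char0}, the polynomial $P$ satisfies the stated numerical conditions. The standard husk is also monomial, so it too defines a section $\sigma_0$ over $\Z$.

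Let $W$ be the ring of Witt vectors of $k$. By Proposition~\ref{prop:char0}, the sections $\sigma$ and $\sigma_0$ are joined over an algebraic closure of the fraction field of $W$. The chain, with its end points and points of attachment, is defined over a finite extension $E$ of this fraction field. The ring of integers $O_E$ is a complete discrete valuation ring with residue field $k$. By properness, every $E$-point of $\HH$ has a unique specialization in $\HH(k)$.

Consider one curve $\PP^1_E\to\HH$ of the chain. The closure of its graph is proper and birational over $\PP^1_{O_E}$. By Chow's lemma and elimination of indeterminacy on regular surfaces, the map extends to a surface obtained from $\PP^1_{O_E}$ by repeatedly blowing up closed points of the special fiber. The special fiber of this surface is connected, and its reduced components are copies of $\PP^1_k$. Hence the specializations of the images of any two $E$-points of $\PP^1_E$ are joined in $\HH(k)$. Applying this to each curve of the chain, we see that $M$ is joined to the standard husk.
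\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The construction in Section~\ref{sec:standard} shows that the numerical conditions in (1) are sufficient. Their necessity and assertion (2) are Proposition~\ref{prop:char0} in characteristic zero and Proposition~\ref{prop:charp} in positive characteristic.
\end{proof}

\section{Consequences and an Example}\label{sec:examples}

We first spell out the theorem for curves.

\begin{corollary}\label{cor:curves}
Let $r\ge2$. H{\o}nsen's space of Cohen--Macaulay curves of degree $d$ and arithmetic genus $g$ in $\PP^r$ is non-empty if and only if $(d,g)=(1,0)$, or $d\ge2$ and $g\le\binom{d-1}{2}$. In these cases, it is connected.
\end{corollary}
\begin{proof}
A one-dimensional scheme of finite type over $k$ has pure structure sheaf if and only if it is equidimensional and Cohen--Macaulay. So the space is $\AH_P$ for $P(t)=dt+1-g$. For $m=1$ we have $Q=0$, and \eqref{eq:P} says that $g=\binom{d-1}{2}-e$.
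\end{proof}

Next, we return to Hilbert schemes. Call a scheme \emph{pure} if its structure sheaf is pure.

\begin{corollary}\label{cor:reembed}
There is an integer $N_0$, depending only on $P$ and $r$, such that the following holds for $N\ge N_0$. Embed each pure subscheme $X\subset\PP^r$ with Hilbert polynomial $P$ in $\PP^{P(N)-1}$ by the complete linear system $|O_X(N)|$. Then all the resulting subschemes lie in one connected component of the locus of pure subschemes in the Hilbert scheme of $\PP^{P(N)-1}$.
\end{corollary}
\begin{proof}
Let $\pi\colon\mathcal X\to\AH_P$ be the universal source and $L$ the pullback of $O(1)$ to $\mathcal X$. Then $L$ is $\pi$-ample, and $\AH_P$ is of finite type over $\Z$. So for all large $N$, the bundle $L^N$ is very ample on the fibers, and $\pi_*L^N$ is locally free of rank $P(N)$ and commutes with base change. Over $k$, the frame bundle of $\pi_*L^N$ is connected by Theorem~\ref{thm:main}. It maps to the locus of pure subschemes, and its image contains all the subschemes in question.
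\end{proof}

The following example shows Lemma~\ref{lem:transfer} at work.

\begin{example}[A triple line of genus $-2$]
Take $m=c=1$, write $x=x_1$, and let $R=A[x]/(x^3)$. The ring
\[
M=A\oplus A\,\frac{x}{z_0}\oplus A\,\frac{x^2}{z_0^2}
\]
defines a map from $\PP^1\times\operatorname{Spec}k[\epsilon]/(\epsilon^3)$ onto a triple line in $\PP^2$. Its polar indices are $1$ and $2$. Take $\mu=1$ and $\nu=2$. We have $\theta_0(x/z_0)=x^2/z_0^2\in M$, whereas $\theta_1(x/z_0)=z_1x^2/z_0^3\notin M$. The lemma gives the ring
\[
K=R+A\left(\frac{x}{z_0}+\frac{z_1x^2}{z_0^3}\right)+A\,\frac{x^2}{z_0^2}.
\]
For the weight given by the exponent of $x$, we get $K^-=M$ and $K^+=R+(z_0,z_1)\,x^2/z_0^3$. The saturation of $K^+$ is $R+A\,x^2/z_0^3$, which is the standard husk of type $(3,3,0)$. Along the resulting rational curve in $\AH_{3t+3}$, the image in $\PP^2$ does not move, and the source changes only over the point $z_0=0$.
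\end{example}

The theorem of Kim and Pandharipande \cite{KP} on stable maps holds for every projective rational homogeneous space, whereas our argument uses linear projections. This leaves the following question.

\begin{question}
Let $Y$ be a projective rational homogeneous space. Is the space of Cohen--Macaulay curves in $Y$ with a given curve class and arithmetic genus connected?
\end{question}

\end{document}
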